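# On Balanced Hat Guessing in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ players wears a hat of one of $q$ colors, sees all hats except his own, and guesses his own color. The team wants a fraction $1/q$ of the wearers of *every* color to be right, however the hats are assigned. Deterministic strategies that achieve this up to rounding are known to exist, but they come from a flow problem of exponential size. We construct a strategy that runs in time polynomial in $n$ and $q$, under which at least $n_c/q-q^{O(1)}$ of the $n_c$ wearers of each color $c$ guess correctly. The fraction $1/q$ is optimal, and the additive loss does not depend on $n$. The construction extends to unequal shares and derandomizes symmetric guessing strategies.

## 1 Introduction

An adversary places hats of $q$ possible colors on $n$ players. Everyone sees all hats but his own, and all players guess their own colors at the same moment, following a strategy fixed in advance. If they guess at random, then on average a fraction $1/q$ of each color class is right. The puzzle is to achieve this with certainty.

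Getting the total right is easy. For two colors, split the players into pairs. Let the first member of each pair assume that the two hats agree, and the second that they differ. Exactly half of the players are then correct. But if every first member wears red and every second member wears green, no red player is correct. The stronger requirement is the following.

> For every assignment of hats and every color $c$, at least $\lfloor n_c/q\rfloor$ of the $n_c$ players wearing $c$ guess correctly.

Feige [1] and Aggarwal, Fiat, Goldberg, Hartline, Immorlica and Sudan [2] proved that such *balanced* strategies exist, and in [2] they are the tool for derandomizing auctions. The proofs round a fractional flow in a network that has a node for every possible view of a player, and so take exponential time. This leaves open the problem of playing efficiently.

Explicit rules for two and three colors are given in [2]; see [3, 4] for related games. For general $q$, one can solve the flow problem separately in groups of about $\log_q n$ players, but this may lose one correct guess per color in every group. To our knowledge, no polynomial-time strategy with a loss independent of $n$ was known for any $q\ge4$.

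We give a strategy, computable in time polynomial in both $n$ and $q$, under which the number of correct guesses in every color $c$ is at least

$$\frac{n_c}{q}-(8q)^{161}. \tag{1}$$

This solves the problem up to an additive term that depends only on $q$. We do not reach the exact value $\lfloor n_c/q\rfloor$ in general, and we have not tried to optimize the exponent.

In Section 2 we fix notation and treat two colors with arbitrary shares. In Section 3 we first give a $q$-color strategy with a small proportional loss, and then remove that loss. Both steps use a *syndrome*: a sum in an abelian group that each player knows apart from his own contribution, as in the modular-sum strategy (see [3]) and the covering-code strategies of [5]. Section 4 discusses variants.

## 2 Balanced Strategies for Two Colors

Let $Q=\{0,\dots,q-1\}$, and let $x\in Q^n$ be the hat configuration. A strategy assigns to player $i$ a guess that depends only on $(x_j)_{j\ne i}$. We write $n_c$ for the number of *$c$-players*, those wearing color $c$, and $r_c$ for the number of them who guess correctly.

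A *weight vector* is a nonnegative vector $w\in\mathbb R^Q$ with $|w|=\sum_c w_c\le1$. A strategy *serves $w$ with deficit $D$* if $r_c\ge w_cn_c-D$ for all $x$ and all $c$. The weights used by our strategies are rational, and running times are also polynomial in their bit length. We denote the unit vectors by $e_c$.

The number $r_c$ depends only on the guesses of the $c$-players. This gives a principle that we use repeatedly.

> If all the $c$-players in a set $I$ follow the same strategy for the team $I$, then that strategy's guarantee for color $c$ holds in $I$, whatever the other players do.

For example, a strategy for a subset $S$ of the colors can be used in the presence of other colors. Each player takes as his team himself and everyone he sees wearing a color in $S$. For $c\in S$, all $c$-players obtain the same team.

The next rule is a weighted form of the modular matchings of Duffus, Kierstead and Snevily [6].

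**Proposition 1** *A weight vector with at most two nonzero entries can be served with deficit $1$ in polynomial time.*

**Proof.** By the preceding remark, we may assume that only the colors $0$ and $1$ occur. Player $i$ computes

$$\psi_i=\sum_{j\ne i}jx_j+\#\{j<i:x_j=0\}. \tag{2}$$

Put $\Sigma=\sum_j jx_j$. If $x_i=0$, then $\psi_i=\Sigma+\#\{j<i:x_j=0\}$. If $x_i=1$, then $\psi_i=\Sigma-1-\#\{j<i:x_j=1\}$. Thus $\psi_i$ runs through consecutive integers along each color class.

Player $i$ guesses $0$ if $\lfloor w_0(\psi_i+1)\rfloor>\lfloor w_0\psi_i\rfloor$, and $1$ otherwise. By telescoping, among $m$ consecutive values of $\psi_i$ the number that produce the guess $0$ differs from $w_0m$ by less than $1$. Hence $r_0>w_0n_0-1$ and $r_1>(1-w_0)n_1-1$. □

## 3 The $q$-ary Game

### 3.1 A strategy with a small proportional loss

If the players agreed on roughly where each color is located, they could divide the positions fairly among the colors. Their views differ slightly, however, and rounding restores agreement only away from the grid boundaries. A random shift of the grid would deal with this, as in the consensus estimates of [7]. We instead divide the players into segments, and let the hats outside each segment determine its shift. A syndrome then confines the failures to a few segments, for every configuration.

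**Proposition 2** *For every weight vector $w$ and every integer $t\ge1$, there is a strategy, computable in time polynomial in $n$, $q$ and $t$, such that for all $x$ and $c$,*

$$r_c\ge\left(w_c-\frac4t\right)n_c-17q^{14}t^8 .$$

**Proof.** Set

$$L=q^2t,\qquad K=L^2,\qquad \eta=\frac1{4KLt},\qquad m_0=17K^3Lt=17q^{14}t^8 .$$

Each player proceeds in three steps.

*Step 1: the path.* He lists the other hats in order. Let $\mu_d$ be the number of times color $d$ occurs in this word, let $S=\{d:\mu_d\ge m_0\}$, and let $s=|S|$. If $S$ is empty, he guesses $0$. Otherwise he forms a path $\gamma:[0,s]\to[0,1]^S$ that starts at the origin. Each letter $d\in S$ moves the path in direction $e_d$ at unit speed for time $1/\mu_d$, and other letters are skipped. His *own time* is the moment at which the letters preceding him have been used up.

He cuts $[0,s]$ into $K$ equal segments, numbered $0,\dots,K-1$, and each segment into $L$ cells of length $\ell=s/(KL)$. These intervals are half-open, except that the last one contains $s$. Let $a_j(m,d)\in[0,\ell]$ be the increase of $\gamma_d$ on cell $m$ of segment $j$. His syndrome is the table

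$$\sigma(m,d)=\sum_{j=0}^{K-1}a_j(m,d).$$

*Step 2: rounding.* Let $j$ be the segment containing his own time. He computes

$$\tilde a(m,d)=\max\left\{0,\ \eta\left\lfloor\frac{\sigma(m,d)}{\eta}+\frac jK\right\rfloor-\frac{\eta j}K-\sum_{j'\ne j}a_{j'}(m,d)\right\}. \tag{3}$$

Entry by entry, $a_j-\eta\le\tilde a\le a_j$.

*Step 3: allocation.* By a fixed polynomial-time algorithm, he finds a vertex of the polytope

$$\xi\ge0,\qquad \sum_{d\in S}\xi(m,d)=1\ \ \text{for all }m,\qquad \sum_m\xi(m,d)\,\tilde a(m,d)\ge w_d\sum_m\tilde a(m,d)\ \ \text{for all }d\in S.$$

The polytope is nonempty because $|w|\le1$. As in [8], a vertex has at most $L+s$ nonzero coordinates, so at most $s$ cells are shared between colors. He gives each unshared cell its unique color and each shared cell color $0$. He then guesses the color of the cell containing his own time. For each $d\in S$,

$$\sum_{m\text{ of color }d}\tilde a(m,d)\ge w_d\sum_m\tilde a(m,d)-s\ell . \tag{4}$$

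*Comparing views.* Fix $x$ and $c$. The claim is trivial if $n_c\le m_0$, so assume that $\mu=n_c-1\ge m_0$. All $c$-players see the same counts. They therefore use the same set $S$, which contains $c$.

Take two $c$-players, and write $x=U\,c\,V\,c\,Y$ with their hats displayed. They see the words $UVcY$ and $UcVY$. Their paths coincide outside the open interval between their own times. Inside this interval, one path traverses $V$ with a delay of $1/\mu$ relative to the other. So in the coordinates other than $c$ the differences all have the same sign, and their total is at most $1/\mu$ in absolute value. The coordinates of each path sum to the elapsed time, so the difference in coordinate $c$ obeys the same bound. We conclude:

(a) The paths of any two $c$-players differ by at most $1/\mu$ in each coordinate, at all times.

(b) Two $c$-players whose own times lie in segment $j$ have the same tables $a_{j'}$ for all $j'\ne j$.

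*Agreement.* Fix one $c$-player, and mark his data by an asterisk. By (a), every $c$-player has $|a_j-a_j^*|\le2/\mu$ and $|\sigma-\sigma^*|\le2K/\mu$ in each entry. Call segment $j$ *bad* if, for some $(m,d)$, the number $\sigma^*(m,d)/\eta+j/K$ lies within $2K/(\eta\mu)$ of an integer. Call it *good* otherwise.

Since $\mu>4K^2/\eta$, this distance is less than $1/(2K)$. Each pair $(m,d)$ therefore makes at most one segment bad, and there are at most $qL$ bad segments. Each has length at most $q/K$, so

$$\sum_{j\text{ good}}\sum_m a_j^*(m,c)\ge1-\frac{q^2L}{K}=1-\frac1t . \tag{5}$$

In a good segment $j$, all $c$-players obtain the same floors in (3). By (b), they obtain the same table $\tilde a$, and hence the same allocation. Moreover, $|\tilde a-a_j^*|\le\eta+2/\mu\le2\eta$ in each entry.

*Counting.* Number the $c$-players $0,\dots,\mu$ in order. At the own time of player $h$, coordinate $c$ of his path equals $h/\mu$. By (a) and the monotonicity of $\gamma_c^*$, his own time lies strictly between $\tau$ and $\tau'$ whenever

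$$\mu\gamma_c^*(\tau)+1<h<\mu\gamma_c^*(\tau')-1 .$$

Hence cell $m$ of segment $j$ contains the own times of at least $\mu a_j^*(m,c)-3$ of the $c$-players. With (4), it follows that a good segment $j$ contributes at least

$$\mu\Big(w_c\sum_m a_j^*(m,c)-s\ell-4L\eta\Big)-3L$$

to $r_c$. This is also true if the segment contains no $c$-player, since the expression is then at most $0$. Summing over the good segments and using (5), we get

$$r_c\ge\mu\Big(w_c-\frac1t-\frac{s^2}L-4KL\eta\Big)-3KL\ \ge\ \mu\Big(w_c-\frac4t\Big).$$

Here we used $s^2/L\le1/t$, $4KL\eta=1/t$ and $3KL\le\mu/t$. Replacing $\mu$ by $n_c$ costs at most $1$. □

### 3.2 Weights indexed by a syndrome

To remove the term $4/t$, we divide the players into fixed blocks. If the colors are spread differently over the blocks, favoring each color where it is concentrated leaves spare weight, which pays for the loss in Proposition 2. If they are spread almost evenly, there is too little weight to spare. In that case we arrange for each player to choose between only two colors, so that Proposition 1 applies. The players may disagree about which case holds, so we need a single family of weights that passes gradually from one case to the other.

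Throughout this subsection, $q\ge3$, $N$ is a prime, and $p\in\mathbb R^Q$ is a probability vector with $p_c\ge4/N$ for all $c$. In particular, $q\le N/4$ and $N\ge13$. We regard $Q$ as a subset of $\mathbb Z_N$, and index the blocks by $b=(\alpha,\beta)\in B=\mathbb Z_N^2$.

A *profile* is a tuple $\rho=(\rho_c)_{c\in Q}$ of probability vectors on $B$. The distance between profiles is $d(\rho,\rho')=\max_c\|\rho_c-\rho_c'\|_1$. We write $u$ both for the uniform probability vector on $B$ and for the profile $(u,\dots,u)$.

An *array* is a map $f:B\times\mathbb Z_N\to\mathbb R^Q$. For $\chi\in\mathbb Z_N$, define

$$(A_\rho f)_c(\chi)=\sum_{b=(\alpha,\beta)}\rho_c(b)\,f_c(b,\chi-c\alpha).$$

The equation $A_\rho f=p$ means that this equals $p_c$ for all $c$ and $\chi$. Unmarked norms are maximum norms, and $\bar f(b)=N^{-1}\sum_\sigma f(b,\sigma)$. Directly from the definition,

$$\|A_\rho f\|\le\|f\|,\qquad \|A_\rho f-A_{\rho'}f\|\le d(\rho,\rho')\,\|f\|, \tag{6}$$

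$$\frac1N\sum_\chi(A_\rho f)_c(\chi)=\sum_b\rho_c(b)\bar f_c(b). \tag{7}$$

Let $Z$ be the space of tables $z=(z_c(\chi))$ with $\sum_\chi z_c(\chi)=0$ for each $c$, and put $c^+=(c+1)\bmod q$. For $z\in Z$, set

$$G_c(\chi)=N\sum_{j=0}^{\chi}z_c(j)\qquad(0\le\chi<N),$$

viewed as a function on $\mathbb Z_N$. Then $G_c(\chi)-G_c(\chi-1)=Nz_c(\chi)$ for every $\chi\in\mathbb Z_N$. Define an array $Rz$ by

$$(Rz)(b,\sigma)=\begin{cases}\ \ \,G_c(2c+\beta+c\alpha)\,(e_c-e_{c^+})&\text{if }\sigma-\beta=2c,\ c\in Q,\\ -G_c(2c+\beta+c\alpha)\,(e_c-e_{c^+})&\text{if }\sigma-\beta=2c+1,\ c\in Q,\\ \ \ \,0&\text{otherwise.}\end{cases}$$

The map $R$ is linear, $\overline{Rz}=0$, and $\|Rz\|\le N^2\|z\|$. It will correct errors by moving weight between pairs of colors.

**Proposition 3** *If $d(\rho,u)\le2N^{-4}$, then $A_\rho R$ is an invertible map of $Z$ to itself, and its inverse has norm at most $2$.*

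**Proof.** By (7), $A_\rho R$ maps $Z$ into $Z$. We show that $A_uR$ is the identity.

Fix $c$ and $\chi$, and put $\sigma=\chi-c\alpha$. For each $\alpha$, exactly one $\beta$ gives $\sigma-\beta=2c$, and exactly one gives $\sigma-\beta=2c+1$. The corresponding arguments of $G_c$ are $\chi$ and $\chi-1$. These terms contribute

$$N^{-2}\cdot N\,\big(G_c(\chi)-G_c(\chi-1)\big)=z_c(\chi)$$

to $(A_uRz)_c(\chi)$. The only other terms come from the color $c'$ with $(c')^+=c$. They contribute

$$-N^{-2}\sum_\alpha\Big(G_{c'}\big(\chi+(c'-c)\alpha\big)-G_{c'}\big(\chi-1+(c'-c)\alpha\big)\Big),$$

which vanishes because $c'-c$ is invertible in $\mathbb Z_N$.

By (6), $A_\rho R$ therefore differs from the identity by at most $2N^{-2}\le1/2$ in norm. The claim follows. □

**Proposition 4** *To every profile $\rho$ one can associate a nonnegative array $w^\rho$, computable in polynomial time when $p$ and $\rho$ are rational, with the following properties.*

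*(i) $A_\rho w^\rho=p$, and $|w^\rho(b,\sigma)|\le1$ for all $b$ and $\sigma$.*

*(ii) $\|w^\rho-w^{\rho'}\|\le2N^4\,d(\rho,\rho')$ for all profiles $\rho,\rho'$.*

*(iii) Suppose that some convex combination of the $\rho_c$ is within $N^{-4}/2$ of $u$ in $\ell_1$. Then either all the vectors $w^\rho(b,\sigma)$ have at most two nonzero entries, or all of them satisfy $|w^\rho(b,\sigma)|\le1-N^{-17}$.*

**Proof.** *Saving weight.* Put $\Delta_c=\rho_c-q^{-1}\sum_{c'}\rho_{c'}$, and define

$$y_c(b)=p_c+N^{-6}\big(\Delta_c(b)-\langle\rho_c,\Delta_c\rangle\big).$$

We regard $y$ as an array that does not depend on $\sigma$. Then $A_\rho y=p$ and $|y_c(b)-p_c|\le2N^{-6}$, so $y_c(b)\ge3/N$. Since $\sum_c\Delta_c=0$, all blocks have the same total weight

$$|y(b)|=W:=1-N^{-6}\sum_c\|\Delta_c\|_2^2,\qquad \tfrac12\le W\le1. \tag{8}$$

*Splitting into pairs.* Let $a$ be a weight vector whose entries are at least $3/N$. We define vectors $v^0(a),\dots,v^{N-1}(a)$. For $c\in Q$, let

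$$v^{2c}(a)=v^{2c+1}(a)=\frac{|a|}2\,(e_c+e_{c^+}).$$

Together these use weight $2|a|$ of each color. Next, starting at $0$, lay end to end intervals of lengths $Na_c-2|a|$, one for each color $c$ in order. Cut their union into $N-2q$ pieces of length $|a|$. The remaining vectors $v^j(a)$ record how much of each color lies in each piece.

Every color interval has length at least $|a|$. Hence each $v^j(a)$ has at most two nonzero entries. Each has total $|a|$, and the average of the $N$ vectors is $a$. Replacing $a$ by $a'$ moves every endpoint by at most $2N\|a-a'\|_1$, so

$$\|v^j(a)-v^j(a')\|\le4N\|a-a'\|_1 . \tag{9}$$

Define the arrays $v(b,\sigma)=v^{\sigma-\beta}(y(b))$ and $v_0(b,\sigma)=v^{\sigma-\beta}(p)$. Then $\bar v=y$, and summing over $\beta$ shows that $A_uv_0=p$. By (9), $\|v-v_0\|\le8qN^{-5}\le2N^{-4}$.

*Correcting the error.* Let $\theta=d(\rho,u)$, and suppose for now that $\theta\le2N^{-4}$. By (7), the error $E=p-A_\rho v$ belongs to $Z$. By (6),

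$$\|E\|\le\theta+\|v-v_0\|\le4N^{-4}.$$

Using Proposition 3, set

$$z=(A_\rho R)^{-1}E,\qquad g=v+Rz .$$

Then $A_\rho g=p$ and $\|Rz\|\le8N^{-2}\le W/2$. Wherever $Rz$ is nonzero, it moves weight between the two nonzero entries of $v(b,\sigma)$, both of which equal $W/2$. Thus every $g(b,\sigma)$ is nonnegative, has total $W$, and has at most two nonzero entries.

*Interpolating.* For an arbitrary profile, put

$$\lambda=\min\{1,\max\{0,\,2-N^4\theta\}\},\qquad w^\rho=(1-\lambda)y+\lambda g,$$

where $g$ is needed only if $\lambda>0$. Property (i) holds, and all the totals equal $W$. The only substantial computation is the solution of a linear system in $qN$ unknowns.

For (ii), let $D=d(\rho,\rho')$, and use primes for the objects built from $\rho'$. We have $\|y-y'\|\le5N^{-6}D$ and $|\lambda-\lambda'|\le N^4D$. If $\theta,\theta'\le2N^{-4}$, then (9) gives $\|v-v'\|\le D$, and (6) gives $\|E-E'\|\le2D$. The identity

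$$A_\rho R(z-z')=E-E'+(A_{\rho'}-A_\rho)Rz'$$

yields $\|z-z'\|\le6D$, and so $\|g-g'\|\le7N^2D$. Since $\|g'-y'\|\le1$, we obtain

$$\|w^\rho-w^{\rho'}\|\le(7N^2+N^4)D\le2N^4D .$$

If instead, say, $\theta'>2N^{-4}$, then $\lambda'=0$. In this case $\|w^\rho-w^{\rho'}\|\le\|y-y'\|+\lambda\le2N^4D$.

For (iii), if $\theta\le N^{-4}$, then $w^\rho=g$ and the first alternative holds. Otherwise, some $\rho_c$ is at $\ell_1$-distance more than $N^{-4}/2$ from the given convex combination, and hence from some $\rho_{c'}$. As $|B|=N^2$, this implies $\|\Delta_c-\Delta_{c'}\|_2\ge N^{-5}/2$. By (8), $1-W\ge N^{-16}/8\ge N^{-17}$. □

### 3.3 A deficit independent of the number of players

**Proposition 5** *Let $p$ be a rational probability vector whose nonzero entries are at least $\varepsilon$. Then $p$ can be served with deficit $(8/\varepsilon)^{161}$, in time polynomial in $n$, $q$ and $1/\varepsilon$.*

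**Proof.** By the principle of Section 2, we may discard the colors of weight zero and the players wearing them. Thus $p_c\ge\varepsilon$ for all $c\in Q$. By Proposition 1, we may also assume that $q\ge3$. Let $N$ be the least prime with $N\ge4/\varepsilon$, so that $N\le8/\varepsilon$. We prove that deficit $N^{161}$ is attainable. This is trivial for $n<N^7$, so assume that $n\ge N^7$.

Partition the players, according to their positions, into blocks $I_b$, $b\in B$, whose sizes differ by at most $1$. Let $\alpha_j$ be the first coordinate of the index of player $j$'s block. Player $i\in I_b$ computes the syndrome

$$\sigma_i=\sum_{j\ne i}x_j\alpha_j\in\mathbb Z_N .$$

He also computes the profile $\rho^i$, where $\rho^i_c$ is the distribution over the blocks of the $c$-players he sees, or $u$ if he sees none. He sets $w=w^{\rho^i}(b,\sigma_i)$.

The distribution over the blocks of all the players he sees is a convex combination of the $\rho_c^i$. Its $\ell_1$-distance from $u$ is at most $(N^2+2)/(n-1)\le N^{-4}/2$. So Proposition 4(iii) applies, and he plays within the team $I_b$ as follows.

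- If $w$ has at most two nonzero entries, he follows Proposition 1 with weights $w$.
- Otherwise $|w|\le1-N^{-17}$, so the numbers $w_c+N^{-18}$ form a weight vector. He follows Proposition 2 with these weights and with $t=4N^{18}$.

Since $17q^{14}(4N^{18})^8\le N^{158}$, in both cases he follows a strategy for $I_b$ that is determined by $w$ and serves $w$ with deficit $N^{158}$. All of this takes polynomial time.

Now fix $x$ and a color $c$ with $n_c\ge1$. Let $\chi=\sum_jx_j\alpha_j$, and let $\rho$ be the profile of the whole configuration, with the same convention for absent colors. All $c$-players $i$ in a block $b=(\alpha,\beta)$ have $\sigma_i=\chi-c\alpha$ and the same profile $\rho^i$. They therefore use the same vector $w$ and follow the same strategy.

The profiles $\rho^i$ and $\rho$ differ only in color $c$, and $d(\rho^i,\rho)\le2/n_c$. By Proposition 4(ii),

$$w_c\ge w_c^\rho(b,\chi-c\alpha)-\frac{4N^4}{n_c}.$$

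Block $b$ contains $n_c\rho_c(b)$ of the $c$-players. Summing the guarantees over the $N^2$ blocks and applying Proposition 4(i), we obtain

$$r_c\ \ge\ n_c\,(A_\rho w^\rho)_c(\chi)-4N^4-N^{160}\ \ge\ p_cn_c-N^{161}. \qquad\square$$

Taking $p_c=\varepsilon=1/q$ gives (1). No larger fraction can be guaranteed for all colors with a deficit independent of $n$, because on uniformly random hats every strategy produces $n/q$ correct guesses on average.

## 4 Variations

**Symmetric randomized strategies.** Suppose that each player draws his guess from a distribution $p(\mu)$, computable in polynomial time from the vector $\mu$ of color counts he sees. Suppose also that all nonzero probabilities are at least $\varepsilon$. All $c$-players see the same $\mu$, so each player may instead follow Proposition 5 with the weights $p(\mu)$. On every configuration and in every color, the resulting deterministic strategy falls short of the expected number of correct guesses by at most $(8/\varepsilon)^{161}$. Proposition 2 can be applied in the same way, and needs no lower bound on the probabilities.

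**Exact balance for four colors.** Let $\pi_i$ be the parity of $i$ plus the number of inversions in the word seen by player $i$. Consecutive $c$-players see $UVcY$ and $UcVY$, where $V$ contains no $c$. Their inversion counts differ by $|V|$ modulo $2$, and their positions differ by $|V|+1$. So $\pi_i$ alternates along every color class.

For $q=4$, let $\pi_i$ select one of the pairs $\{0,1\}$ and $\{2,3\}$. The player computes (2) for the selected pair, and chooses between its two colors by the parity of $\lfloor\psi_i/2\rfloor$. Among any four consecutive $c$-players, two select the pair containing $c$, and their values of $\psi_i$ differ by $2$. Exactly one of the four is therefore correct, and $r_c\ge\lfloor n_c/4\rfloor$. Whether $\lfloor n_c/q\rfloor$ can be attained in polynomial time for every $q$ remains open.
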